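\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\aconv}{\mathrm{aconv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\caconv}{\overline{\mathrm{aconv}}}
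\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Numerical index one without $c_0$ or $\ell_1$]{Banach spaces
with numerical index one which contain neither $c_0$ nor $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an infinite-dimensional Banach space, real or complex,
which has numerical index~$1$ (it is even lush) and contains neither
$c_0$ nor $\ell_1$. It has separable dual and is saturated with
$\ell_2$. Moreover, every separable space without copies of $c_0$
and $\ell_1$ is $1$-complemented in a lush space without such
copies, and there is a real lush space which is hereditarily
indecomposable. Hence the theorem that the dual of an
infinite-dimensional real space with the alternative Daugavet
property contains $\ell_1$ cannot be strengthened to the expected
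dichotomy. We also obtain isomorphic obstructions for complex
scalars: no equivalent norm on complex $\ell_p$, $1<p<\infty$, has
the alternative Daugavet property.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the restrictions which numerical index~$1$
places on the isomorphic structure of a Banach space. Our main result
is that such a space need not contain $c_0$ or $\ell_1$, nor even an
unconditional basic sequence. We begin with the terminology.

Banach spaces are taken over $\K=\R$ or $\K=\C$, and $\T$ is the group
of scalars of modulus one. The symbols $B_X$, $S_X$ and $X^*$ stand
for the closed unit ball, the unit sphere and the dual of $X$, and
$\aconv$ for the absolutely convex hull. The space $X$ has
\emph{numerical index~$1$} if the norm of each operator on $X$ equals
its numerical radius. By \cite{DMPW}, this amounts to the validity of
\begin{equation}\label{aDE}\tag{aDE}
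\max_{\omega\in\T}\|\Id+\omega T\|=1+\|T\|
\end{equation}
for all bounded operators $T$ on $X$. Requiring \eqref{aDE} only for
operators of rank one defines the \emph{alternative Daugavet property}
\cite{MaOi}. For $x^*\in S_{X^*}$ and $\eps>0$ put
$$
S(B_X,x^*,\eps)=\{x\in B_X\,:\,\re x^*(x)>1-\eps\}.
$$
The space is \emph{lush} \cite{BKMW} if, given $x,y\in S_X$ and
$\eps>0$, one of these slices $S=S(B_X,x^*,\eps)$ contains $x$ and
satisfies $\dist(y,\aconv(S))<\eps$. Lushness implies numerical
index~$1$ \cite[Proposition~2.2]{BKMW}, so it is the strongest of the
three properties.

L\'opez, Mart\'{\i}n and Pay\'a \cite{LMP} showed that a real space
with numerical index~$1$ contains $c_0$ or $\ell_1$ as soon as its
ball has infinitely many denting points. In particular, it is
reflexive only in finite dimension. Kadets, Mart\'{\i}n, Mer\'{\i} and
Pay\'a \cite{KMMP} proved that $\ell_1$ embeds in the dual of every
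infinite-dimensional real lush space. Using slicely countably
determined sets, Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska
\cite{AKMMS} reached the same conclusion from the alternative Daugavet
property alone; see \cite{Spear} for the extension to operators. For
separable spaces their theorem says that $c_0$ is a \emph{quotient} of
the space \cite{JR}. In the opposite direction, Boyko, Kadets,
Mart\'{\i}n and Mer\'{\i} \cite{BKMM} gave a lush renorming of every
separable space having $c_0$ as a \emph{subspace}.

Two problems are left by these results; we refer to \cite{KMP,Spear}
for background. The first is whether every infinite-dimensional real
space with numerical index~$1$ contains $c_0$ or $\ell_1$. A positive
answer would have been the natural final form of the theorem of
\cite{AKMMS}, since either alternative puts $\ell_1$ in the dual. The
second is whether anything of this kind holds over $\C$. It is not
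known whether an infinite-dimensional complex space with numerical
index~$1$ can be reflexive (see \cite{KMP} and, recently, \cite{PRS})
and, as far as we know, even the isomorphs of Hilbert space had not
been excluded. We solve the first problem, in the negative, and a part
of the second.

In section~\ref{sec:splitting} we introduce operators into $c_0$ which
\emph{split} a bounded convex set. They are quotient maps with a weak,
non-linear lifting property, and we prove that a separable space which
carries one has an equivalent lush norm. In section~\ref{sec:space} we
construct such an operator on a space $Z$ with separable dual in which
every infinite-dimensional closed subspace contains $\ell_2$.

The consequences are collected in section~\ref{sec:applications}. Over
either field, $Z$ has a lush renorming, and it contains neither $c_0$
nor $\ell_1$. More generally, for every separable space $E$ there is a
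lush norm on $Z\oplus E$ for which $E$ is an isometric $1$-complemented
subspace (Theorem~\ref{thm:main}). Combining the construction with a
factorization theorem of Argyros and Felouzis \cite{AF}, we obtain a
real hereditarily indecomposable lush space (Theorem~\ref{thm:HI}).

Section~\ref{sec:complex}, which is independent of the previous ones,
concerns complex scalars. We prove that an infinite-dimensional
complex space with the alternative Daugavet property is not isomorphic
to a subspace of a quotient of $\ell_p$ for $1<p<\infty$, or of $L_p$
for $4/3<p<4$. The case of a general reflexive complex space is not
settled here. It is stated, with another question, in
section~\ref{sec:questions}.

\section{Splitting operators}\label{sec:splitting}

\begin{definition}\label{def:split}
Let $C$ be a nonempty bounded absolutely convex subset of a Banach
space $X$. A bounded operator $Q:X\longrightarrow c_0$ \emph{splits}
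$C$ if for every $x\in C$ with $\|Qx\|\leq1$, every $t\in B_{c_0}$ and
every $\eps>0$ there is $w\in X$ such that
$$
\|Qw-t\|<\eps,\qquad \dist(x+w,C)<\eps,\qquad \dist(x-w,C)<\eps .
$$
We call $Q$ a \emph{splitting operator} if it splits some such set.
\end{definition}

The definition is related to Lima's two-ball property \cite{Lima}. What
matters is that $w$ is allowed to depend on $x$.

\begin{remarks}\label{rem:split}$ $
\begin{enumerate}
\item[(a)] {\slshape Splitting operators are onto.\ } Taking $x=0$ we
get $B_{c_0}\subseteq\overline{Q(C)}$, and $C$ is bounded.
\item[(b)] {\slshape If a closed subspace of a separable space $X$
carries a splitting operator, then so does $X$.\ } By Sobczyk's
theorem the operator extends to $X$, and the extension splits the same
set.
\end{enumerate}
\end{remarks}

\begin{example}\label{ex:c0}
{\slshape The identity of $c_0$ splits $2B_{c_0}$.\ } One can take
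$w=t$, whatever $x$ is.
\end{example}

In view of this example and Remark~\ref{rem:split}(b), the next
theorem contains the renorming theorem of \cite{BKMM}. The idea of
perturbing an embedding into $\ell_\infty$ by an operator into $c_0$
comes from that result.

\begin{theorem}\label{thm:renorming}
Let $X$ and $E$ be separable Banach spaces, where $E=\{0\}$ is
allowed, and suppose that $X$ carries a splitting operator. Then
$X\oplus E$ has an equivalent lush norm which agrees on $E$ with the
given one and for which the natural projection onto $E$ is
contractive.
\end{theorem}

\begin{proof}
Let $Q$ split $C$. Fix $\delta>0$ with $\delta\|Q\|\leq1/4$ and put
$U=\overline{C+\delta B_X}$. On $Y=X\oplus E$ consider the equivalent
norm $\|\cdot\|_0$ whose unit ball is $U\times B_E$, and define
$R:Y\longrightarrow c_0$ by $R(x,e)=4Qx$. Repeating infinitely often
each member of a countable norming set, we get functionals $h_n$ of
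$\|\cdot\|_0$-norm at most one such that
$\limsup_n|h_n(y)|=\|y\|_0$ for all $y\in Y$. Set
$$
g_n(y)=h_n(y)+(Ry)_n,\qquad \tn{y}=\sup_n|g_n(y)| .
$$
Since $Ry\in c_0$, we have
$\|y\|_0\leq\tn{y}\leq\|y\|_0+\|Ry\|$. Thus $\tn{\cdot}$ is an
equivalent norm, and $\tn{(0,e)}=\|e\|\leq\tn{(x,e)}$. It remains to
prove lushness.

\emph{Claim. Let $\tn{y}\leq1$, $n\in\N$ and $0<\eps\leq1$. There is
$w\in Y$ such that $\tn{y\pm w}\leq1+3\eps$ and
$|g_n(y+w)|>1-\eps$.}

Write $y=(x,e)$. Then $x\in U$, $e\in B_E$ and
$\|Ry\|\leq\tn{y}+\|y\|_0\leq2$, that is, $\|Qx\|\leq1/2$. The set
$$
W=\{w\in Y\,:\,\|y+w\|_0\leq1+\eps,\ \|y-w\|_0\leq1+\eps\}
$$
is convex, and $\|w\|_0\leq2$ for $w\in W$. Let us check that
\begin{equation}\label{eq:RW}
4B_{c_0}\subseteq\overline{R(W)} .
\end{equation}
Take $t\in B_{c_0}$ and $\gamma>0$ with $\gamma\|Q\|\leq1/4$ and
$2\gamma\leq\eps\delta$. Write $x=c+\delta z+x'$ with $c\in C$,
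$z\in B_X$ and $\|x'\|<\gamma$. Then $\|Qc\|\leq1$, so there is
$v\in X$ with $\|Qv-t\|<\gamma$ and $\dist(c\pm v,C)<\gamma$. It
follows that $x\pm v\in U+2\gamma B_X\subseteq(1+\eps)U$. Hence
$(v,0)\in W$ and $\|R(v,0)-4t\|<4\gamma$. As $\gamma$ may be
arbitrarily small, \eqref{eq:RW} holds.

Choose $M\geq n$ such that $|(Ry)_m|<\eps$ for $m>M$, and define
$G:Y\longrightarrow c_0$ by
$$
Gw=Rw+\bigl(h_1(w),\dots,h_M(w),0,0,\dots\bigr).
$$
By \eqref{eq:RW}, every $a\in\ell_1$ satisfies
$\sup_{w\in W}\re\langle a,Gw\rangle\geq4\|a\|-2\|a\|$. The
Hahn--Banach theorem gives $2B_{c_0}\subseteq\overline{G(W)}$. Write
$g_n(y)=\omega s$ with $\omega\in\T$ and $0\leq s\leq1$, and pick
$w\in W$ with $\|Gw-\omega(1-s)e_n\|<\eps$, where $e_n$ is the $n$-th
unit vector of $c_0$. Then
$$
|g_n(y+w)-\omega|<\eps\qquad\text{and}\qquad
|g_n(y-w)|<|2s-1|+\eps\leq1+\eps .
$$
If $m\leq M$ and $m\neq n$, then $|g_m(w)|<\eps$ and so
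$|g_m(y\pm w)|\leq1+\eps$. If $m>M$, then $|(Rw)_m|<\eps$ and
$$
|g_m(y\pm w)|\leq\|y\pm w\|_0+|(Ry)_m|+|(Rw)_m|\leq1+3\eps .
$$
This proves the claim.

From now on $Y$ carries the norm $\tn{\cdot}$. By the claim, each
$g_n$ has norm one. Fix $n\in\N$ and $\eta>0$, and let
$S=S(B_Y,g_n,\eta)$. For $y\in B_Y$ and $\eps$ small, the vector $w$
of the claim satisfies $y+w\in(1+3\eps)\T S$ and
$y-w\in(1+3\eps)B_Y$. Therefore
$$
|f(y)|\leq\frac{1+3\eps}{2}\Bigl(\sup_S|f|+\tn{f}\Bigr)
\qquad(f\in Y^*).
$$
Letting $\eps\to0$ and taking the supremum over $y$, we obtain
$\tn{f}\leq\sup_S|f|$. So $\caconv(S)=B_Y$. The same is true of the
slices $S(B_Y,\omega g_n,\eta)=\overline{\omega}S$ with $\omega\in\T$.
By the definition of the norm, every point of $S_Y$ belongs to one of
these slices for suitable $n$ and $\omega$. Hence $Y$ is lush.
\end{proof}

\section{A splitting operator on a space without $c_0$ and $\ell_1$}
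\label{sec:space}

We first build a convex set by adding a new independent direction for
each splitting that is required, a procedure in the spirit of the
amalgamations of Bourgain and Pisier \cite{BP}. We then look for enough
functionals bounded on this set to rule out $c_0$, but few enough to
keep the dual separable.

\subsection{The convex set}
Let $V$ be a vector space over $\K$ with algebraic basis
$\{w_j\,:\,j\in\N\}$ and coordinate functionals $w_j^*$. Let $P_m$ be
the natural projection onto $V_m=\lin\{w_1,\dots,w_m\}$. Fix a
countable dense subset $\Delta$ of $B_{c_0}$ made of finitely supported
vectors, and a partition of $\N$ into infinite sets $M_0,M_1,\dots$
with $\min M_m>m$.

We define by recursion sets $C_j\subseteq V_j$ and a linear map
$Q:V\longrightarrow c_0$, starting with $C_0=V_0=\{0\}$. Once $C_m$
and $Q|_{V_m}$ are known, we choose a countable dense subset $A_m$ of
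$\{x\in C_m\,:\,\|Qx\|\leq1\}$, for the usual topology of $V_m$, and
we enumerate $A_m\times\Delta$ as $\{(x_j,t_j)\,:\,j\in M_m\}$. At
step $j$ the pair $(x_j,t_j)$ has thus been defined and
$x_j\in C_{j-1}$. We put
$$
Qw_j=t_j,\qquad
C_j=\aconv\bigl(C_{j-1}\cup\{x_j+w_j,\,x_j-w_j\}\bigr).
$$
Finally, let $C=\bigcup_jC_j$.

\begin{lemma}\label{lem:C}$ $
\begin{enumerate}
\item[(a)] For every $j$ one has $w_j\in C_j$ and
$P_j(C)\subseteq C_j$. If $x\in C$, then $|w_j^*(x)|\leq1$ and
$\|Qx\|\leq2$.
\item[(b)] Consider any norm on $V$ for which $C$ is bounded and $Q$
is continuous. Then the extension of $Q$ to the completion splits $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $w_j=\frac12(x_j+w_j)-\frac12(x_j-w_j)\in C_j$. For $l>j$
we have $P_j(x_l\pm w_l)=P_jx_l\in P_j(C_{l-1})$, so
$P_j(C_l)\subseteq C_j$ by induction on $l$. The functional
$w_j^*=w_j^*P_j$ is bounded by one on $C_j$, hence on $C$. The last
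inequality follows from $\|Q(x_j\pm w_j)\|\leq2$.

(b) Let $x\in C_m$ with $\|Qx\|\leq1$, $t\in B_{c_0}$ and $\eps>0$.
There is $j\in M_m$ with $\|x-x_j\|<\eps$ and $\|t-t_j\|<\eps$, and
$w=w_j$ is as required.
\end{proof}

\subsection{The functionals}
Let $C^\circ$ be the set of linear functionals on $V$ bounded by one
on $C$, with the topology of pointwise convergence. We call a nonempty
set $K\subseteq C^\circ$ \emph{admissible} if it is countable and
compact and $\{f(w_j)\,:\,f\in K\}$ is finite for every $j$. For such
a set we write $\|x\|_K=\max_{f\in K}|f(x)|$. The heart of the
construction is the following statement.

\begin{prop}\label{prop:key}
For every admissible set $K$ there is an admissible set $K^+$ with the
following property. If $N\leq m_0<m_1<\dots<m_N$ and
$z_i\in\lin\{w_j\,:\,m_{i-1}<j\leq m_i\}$ for $i=1,\dots,N$, then
$$
\max_{\omega_1,\dots,\omega_N\in\T}
\Bigl\|\sum_{i=1}^N\omega_iz_i\Bigr\|_{K^+}
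\geq\frac1{16\sqrt N}\sum_{i=1}^N\|z_i\|_K .
$$
\end{prop}

We need some finite-dimensional preparation. Fix $N\in\N$ and put
$\theta=1/(4\sqrt N)$. Let $\Omega=\{-1,1\}^N$, with coordinate
functions $r_1,\dots,r_N$ and with expectation $\E$ for the uniform
probability. For $0\leq i\leq N$, let $D_i$ be the set of functions
$y\in\K^\Omega$ which depend only on the first $i$ coordinates and
satisfy
$$
\|y\|_\infty\leq1,\qquad \E|y|^2\leq4i\theta^2 .
$$
These sets are compact and absolutely convex, and
$\{0\}=D_0\subseteq D_1\subseteq\dots\subseteq D_N$. For $i\geq1$
consider the convex set $F_i=\{y\in D_i\,:\,\E(r_iy)=\theta\}$. Let
$\mu$ be the Haar probability of $\T$, and let $\Gamma_i$ consist of
the pairs $(\alpha,y)\in\K\times\K^\Omega$ such that $|\alpha|\leq1$
and
\begin{equation}\label{eq:Gamma}
y=\int_\T\bigl(1+\re(\overline{\omega}\alpha)\bigr)\,
\omega\,d(\omega)\,d\mu(\omega)
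\end{equation}
for some Borel map $d:\T\longrightarrow F_i$. In the real case this
just says that $y\in\frac{1+\alpha}2F_i-\frac{1-\alpha}2F_i$. Put
$\kappa=1$ if $\K=\R$ and $\kappa=1/2$ if $\K=\C$.

\begin{lemma}\label{lem:Gamma}
Let $1\leq i\leq N$.
\begin{enumerate}
\item[(a)] $\Gamma_i$ is absolutely convex. If
$(\alpha,y)\in\Gamma_i$, then $y\in D_i$ and
$\E(r_iy)=\kappa\theta\alpha$.
\item[(b)] $\{0\}\times D_{i-1}\subseteq\Gamma_i$.
\item[(c)] If $(\alpha,y)\in\Gamma_i$ and $\beta\in\K$ satisfies
$|\alpha\pm\beta|\leq1$, then there is $u\in\K^\Omega$ such that both
$(\alpha+\beta,y+u)$ and $(\alpha-\beta,y-u)$ lie in $\Gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $p_\alpha(\omega)=1+\re(\overline{\omega}\alpha)$ is
a probability density which depends affinely on $\alpha$, and
$\int\omega p_\alpha\,d\mu=\kappa\alpha$. This gives the second
sentence. Suppose that $d$ and $d'$ represent $(\alpha,y)$ and
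$(\alpha',y')$, and let $0<\lambda<1$. The corresponding convex
combination of the two pairs is represented by
$$
\frac{\lambda p_\alpha d+(1-\lambda)p_{\alpha'}d'}
{\lambda p_\alpha+(1-\lambda)p_{\alpha'}},
$$
read as $d$ where the denominator vanishes. For $\zeta\in\T$, the pair
$(\zeta\alpha,\zeta y)$ is represented by
$\omega\longmapsto d(\overline{\zeta}\omega)$.

(b) Let $y\in D_{i-1}$. Then $\E|y|\leq2\theta\sqrt N=1/2$, so the
function $\rho=(1-|y|)/\E(1-|y|)$ satisfies $\E\rho=1$ and
$0\leq\rho\leq2(1-|y|)$. Put
$$
d(\omega)=\overline{\omega}y+\theta r_i\rho .
$$
Pointwise on $\Omega$ we have $|d(\omega)|\leq|y|+2\theta(1-|y|)\leq1$.
Since $r_i$ is independent of $(y,\rho)$, we also have
$\E(r_id(\omega))=\theta$ and
$$
\E|d(\omega)|^2=\E|y|^2+\theta^2\E\rho^2\leq4i\theta^2 .
$$
Hence $d(\omega)\in F_i$, and \eqref{eq:Gamma} holds with $\alpha=0$.

(c) With $d$ as in \eqref{eq:Gamma}, take
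$u=\int_\T\re(\overline{\omega}\beta)\,\omega\,d(\omega)\,d\mu(\omega)$.
The same map $d$ represents the two new pairs.
\end{proof}

The step in (b), which uses the room left below the bound $1$ to add
one Rademacher coefficient, is a classical way of producing bounded
functions with prescribed lacunary coefficients; compare \cite{Fou}.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $N$. We choose once and for all, for each set of data
$(i,\alpha,y,\beta)$ in Lemma~\ref{lem:Gamma}(c), one of the functions
$u$ which it provides.

By a \emph{pattern} we mean a sequence
$\pi=\bigl(\iota(j),\beta(j)\bigr)_{j\in\N}$, where
$\iota:\N\longrightarrow\{0,\dots,N\}$ is nondecreasing and vanishes
on $\{1,\dots,N\}$, and
$$
\beta(j)=\tfrac12f_{\iota(j)}(w_j)\qquad(j\in\N)
$$
for some $f_1,\dots,f_N\in K$, with the convention $f_0=0$. In the
product topology, the possible maps $\iota$ form a countable compact
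set, and so does $K^N$. The set $\Pi_N$ of all patterns is a continuous
image of their product, so it is countable and compact. Since $K$ is
admissible, the $j$-th term of a pattern has only finitely many
possible values.

Given a pattern $\pi$ and $1\leq i\leq N$, define a linear functional
$\varphi_i$ on $V$ by $\varphi_i(w_j)=\beta(j)$ if $\iota(j)=i$, and
$\varphi_i(w_j)=0$ otherwise. As $\iota^{-1}(i)$ is an interval,
$\varphi_i$ is either zero or of one of the forms
$\frac12f_i(P_b-P_a)$ and $\frac12f_i(\Id-P_a)$. So
$\varphi_i\in C^\circ$ by Lemma~\ref{lem:C}(a).

We now define a linear map $T=T_\pi:V\longrightarrow\K^\Omega$. If
$\iota(j)=0$, we put $Tw_j=0$. The other values are chosen recursively
so that
\begin{equation}\label{eq:invariant}
\bigl(\varphi_i(x),Tx\bigr)\in\Gamma_i\qquad
\text{whenever $x\in C_j$ and $i=\iota(j)\geq1$.}
\end{equation}
Suppose that $T$ has been defined on $V_{j-1}$ and that
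$i=\iota(j)\geq1$. We first observe that $(\varphi_i(x),Tx)\in\Gamma_i$
for all $x\in C_{j-1}$. If $\iota(j-1)=i$, this is the inductive
hypothesis. If $\iota(j-1)<i$, then $\varphi_i$ vanishes on $V_{j-1}$
and $T(C_{j-1})\subseteq D_{\iota(j-1)}\subseteq D_{i-1}$, so
Lemma~\ref{lem:Gamma}(b) applies. In particular,
$(\varphi_i(x_j),Tx_j)\in\Gamma_i$. Moreover,
$$
|\varphi_i(x_j)\pm\beta(j)|=|\varphi_i(x_j\pm w_j)|\leq1 .
$$
We let $Tw_j$ be the function $u$ chosen for the data
$(i,\varphi_i(x_j),Tx_j,\beta(j))$. Then \eqref{eq:invariant} holds for
$x=x_j\pm w_j$ as well, and so for all $x\in C_j$ by absolute
convexity.

It follows that $T_\pi(C)\subseteq D_N$. Hence, for each
$\sigma\in\Omega$, the functional $x\longmapsto(T_\pi x)(\sigma)$ is in
$C^\circ$. Let $K^{(N)}$ be the set of all these functionals, for
$\pi\in\Pi_N$ and $\sigma\in\Omega$. By construction, $T_\pi w_j$ is
determined by the first $j$ terms of $\pi$. Thus the map
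$\pi\longmapsto T_\pi w_j$ is locally constant on $\Pi_N$ and has
finite range, and we conclude that $K^{(N)}$ is admissible. Its
elements vanish on $V_N$. Therefore
$$
K^+=\{0\}\cup\bigcup_{N\in\N}K^{(N)}
$$
is admissible too.

Finally, let $m_i$ and $z_i$ be as in the statement. Choose
$f_i\in K$ and $\omega_i\in\T$ with $f_i(\omega_iz_i)=\|z_i\|_K$. Let
$\iota$ be equal to $0$ up to $m_0$, to $i$ on $(m_{i-1},m_i]$ and to
$N$ after $m_N$, and let $T$ correspond to the resulting pattern. If
$\iota(j)=i\geq1$, then \eqref{eq:invariant} for $x=w_j$ and
Lemma~\ref{lem:Gamma}(a) give
$\E(r_iTw_j)=\frac12\kappa\theta f_i(w_j)$. Consequently,
$$
\frac1{2^N}\sum_{\sigma\in\Omega}
\Bigl[T\Bigl(\sum_{i=1}^N\sigma_i\omega_iz_i\Bigr)\Bigr](\sigma)
=\sum_{i=1}^N\E\bigl(r_iT(\omega_iz_i)\bigr)
=\frac{\kappa\theta}2\sum_{i=1}^N\|z_i\|_K .
$$
Some term of the average on the left is at least this large in
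modulus, and $\kappa\theta/2\geq1/(16\sqrt N)$.
\end{proof}

\subsection{The space}
Let $q_n(x)$ be the $n$-th coordinate of $\frac12Qx$, and put
$$
K_1=\{0\}\cup\{w_j^*\,:\,j\in\N\}\cup\{q_n\,:\,n\in\N\}.
$$
This is a subset of $C^\circ$ by Lemma~\ref{lem:C}(a). It is admissible
because each $w_j$ is annihilated by all but finitely many of its
elements. Define $K_{k+1}=K_k^+$ for $k\geq1$, and let $Z$ be the
completion of $V$ under the norm
$$
\|x\|=\Bigl(\sum_{k=1}^\infty4^{-k}\|x\|_{K_k}^2\Bigr)^{1/2}.
$$
The series converges since $C$ spans $V$. We have $C\subseteq B_Z$,
and the maps $Q$, $w_j^*$ and $P_m$ are continuous. We keep the same
names for their extensions to $Z$.

Diagonal subspaces of $\ell_2$-sums go back to \cite{DFJP}, and were
used by Neidinger \cite{Nei} to produce saturated spaces. Following
him, one calls a bounded convex symmetric subset $W$ of a Banach space
$X$ \emph{thin} if for every infinite-dimensional closed subspace $Y$
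there is $\eps>0$ such that $B_Y\not\subseteq\lambda W+\eps B_X$ for
all $\lambda>0$.

\begin{theorem}\label{thm:Z}
The operator $Q:Z\longrightarrow c_0$ splits $C$. The dual of $Z$ is
separable, every infinite-dimensional closed subspace of $Z$ contains
a copy of $\ell_2$, and $\overline{C}$ is thin in $Z$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:C}(b). Evaluation on $K_k$
defines bounded operators $J_k:Z\longrightarrow C(K_k)$, and
$z\longmapsto(2^{-k}J_kz)_k$ embeds $Z$ isometrically in
$\bigl[\bigoplus_kC(K_k)\bigr]_{\ell_2}$. The latter space has
separable dual, the $K_k$ being countable. So $Z^*$ is separable.

We show next that each $J_k$ is strictly singular. Every
infinite-dimensional closed subspace of $C(K_k)$ contains $c_0$
\cite{PS}. So, if $J_k$ were not strictly singular, there would be a
sequence $(y_n)$ in $Z$ equivalent to the unit vector basis of $c_0$
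with $\inf_n\|J_ky_n\|>0$. This sequence is weakly null, whence
$\|P_my_n\|\longrightarrow0$ for every $m$. Given $m$ and $\eps>0$, we
may take $n$ as large as we wish with $\|P_my_n\|<\eps$, and then
$v\in V$ so close to $y_n$ that $\|(\Id-P_m)v-y_n\|<2\eps$. In this way
we get a subsequence $(y_{n_i})$ and successive blocks $z_i$ of $(w_j)$
with $\sum_i\|z_i-y_{n_i}\|<\infty$. Dropping finitely many terms, we
have constants $c,M>0$ such that
$$
\|z_i\|_{K_k}\geq c\qquad\text{and}\qquad
\Bigl\|\sum_{i\in F}\omega_iz_i\Bigr\|\leq M
$$
for all $i$, all finite sets $F$ and all $\omega_i\in\T$. Applying
Proposition~\ref{prop:key} to $z_{N+1},\dots,z_{2N}$, we get
$M\geq2^{-k-1}c\sqrt N/16$ for every $N$, which is absurd.

Let $Y$ be an infinite-dimensional closed subspace of $Z$. The
operators $(J_1,\dots,J_k)$ are strictly singular, so there is a
sequence $(y_n)$ in $S_Y$ with $\lim_n\|J_ky_n\|=0$ for every $k$. By
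the gliding hump argument in the $\ell_2$-sum, some subsequence is
equivalent to the unit vector basis of $\ell_2$. To prove thinness,
suppose that $B_Y\subseteq\lambda\overline{C}+\frac12B_Z$. Since
$\|J_lx\|\leq1$ for $x\in\overline{C}$, we have
$$
\Bigl(\sum_{l>k}4^{-l}\|J_ly_n\|^2\Bigr)^{1/2}
\leq\lambda2^{-k}+\frac12\qquad(k,n\in\N).
$$
Letting $n\to\infty$ gives $1\leq\lambda2^{-k}+\frac12$ for every $k$,
a contradiction.
\end{proof}

\section{Applications to spaces with numerical index~$1$}
\label{sec:applications}

Here is the main result of the paper.

\begin{theorem}\label{thm:main}
Over $\R$ and over $\C$, there is an infinite-dimensional Banach space
$Z$ with the following properties.
\begin{enumerate}
\item[(a)] $Z^*$ is separable and every infinite-dimensional closed
subspace of $Z$ contains $\ell_2$. In particular, $Z$ contains neither
$c_0$ nor $\ell_1$.
\item[(b)] Every separable Banach space containing a copy of $Z$, and
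in particular $Z$ itself, has an equivalent lush norm, and so an
equivalent norm with numerical index~$1$.
\item[(c)] For every separable Banach space $E$ there is an equivalent
lush norm on $Z\oplus E$ for which $E$ is an isometric $1$-complemented
subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the space of Theorem~\ref{thm:Z}. Assertions (b) and (c) follow
from Theorem~\ref{thm:renorming} and Remark~\ref{rem:split}(b).
\end{proof}

A direct sum of two spaces contains $c_0$, or $\ell_1$, only if one of
the summands does. So the examples are plentiful.

\begin{corollary}
Every separable Banach space $E$ which contains neither $c_0$ nor
$\ell_1$ is isometric to a $1$-complemented subspace of a separable
lush space $X$ which contains neither $c_0$ nor $\ell_1$. If $E^*$ is
separable, then $X^*$ can be taken separable.
\end{corollary}

One might still hope that numerical index~$1$ forces some classical
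subspace, or at least some unconditional structure. It does not. Recall
that an infinite-dimensional Banach space is \emph{hereditarily
indecomposable} if none of its closed subspaces is the topological
direct sum of two infinite-dimensional closed subspaces. Such a space
has no unconditional basic sequence. We use the following theorem of
Argyros and Felouzis: \emph{if $J:X_1\longrightarrow X_2$ is a bounded
operator between real Banach spaces and $J(B_{X_1})$ is thin, then $J$
factors through a hereditarily indecomposable space.} This is the
second theorem stated in the introduction of \cite{AF}, where it is
proved for the larger class of $\mathbf a$-thin sets.

\begin{theorem}\label{thm:HI}
There is a separable real hereditarily indecomposable Banach space
which is lush, and hence has numerical index~$1$.
\end{theorem}

\begin{proof}
Let $\K=\R$. By Lemma~\ref{lem:C}(a), the Minkowski functional of $C$
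is a norm on $V$. Let $V_C$ be the corresponding completion. The
identity of $V$ extends to an operator $J:V_C\longrightarrow Z$ with
$J(B_{V_C})\subseteq\overline{C}$, and $\overline{C}$ is thin by
Theorem~\ref{thm:Z}. So $J=S_2S_1$ for bounded operators
$S_1:V_C\longrightarrow H$ and $S_2:H\longrightarrow Z$, where $H$ is
hereditarily indecomposable.

Put $|v|=\|S_1v\|$ for $v\in V$. Since $\|v\|_Z\leq\|S_2\|\,|v|$, this
is a norm for which $Q$ is continuous, and $C$ is bounded for it. The
completion $X$ of $(V,|\cdot|)$ is isometric to a separable
infinite-dimensional closed subspace of $H$, so it is hereditarily
indecomposable. By Lemma~\ref{lem:C}(b) it carries a splitting
operator, and Theorem~\ref{thm:renorming} gives it an equivalent lush
norm.
\end{proof}

\begin{remark}
Spaces having $c_0$ as a quotient and which are $\ell_2$-saturated or
hereditarily indecomposable are known; see \cite{AF}. The additional
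feature here is that the quotient map splits a bounded set. By the
theorem of \cite{AKMMS}, such a quotient is present in every separable
infinite-dimensional real example, and by \cite{LMP} no real example
without $\ell_1$ can have the Radon--Nikod\'ym property.
\end{remark}

\section{Complex reflexive spaces}\label{sec:complex}

All spaces in this section are complex. Our starting point is an
observation which goes back to \cite[Lemma~1]{LMP}.

\begin{lemma}\label{lem:unimodular}
Let $X$ be a reflexive space with the alternative Daugavet property.
There are weakly compact $\T$-invariant sets $A\subseteq B_X$ and
$A'\subseteq B_{X^*}$ such that $\cconv(A)=B_X$, $\cconv(A')=B_{X^*}$
and $|b(a)|=1$ for all $a\in A$ and $b\in A'$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the weak closures of the sets of denting points of
the two balls. By reflexivity, their closed convex hulls are the balls.
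By separate weak continuity, it suffices to prove $|b(a)|=1$ when $a$
and $b$ are denting. Given $\eps>0$, take slices $S$ of $B_X$ and
$S'=S(B_{X^*},x,\delta)$, with $x\in S_X$, which contain $a$ and $b$
respectively and have diameter less than $\eps$. Put
$\eta=\min\{\eps,\delta\}$. By the slice characterization of the
alternative Daugavet property \cite[Proposition~2.1]{MaOi}, there are
$y\in S$ and $\omega\in\T$ with $\|x+\omega y\|>2-\eta$. A norm-one
functional $f$ with $f(x+\omega y)=\|x+\omega y\|$ lies in $S'$ and
satisfies $|f(y)|>1-\eps$. Hence $|b(a)|>1-3\eps$.
\end{proof}

Over $\R$ the lemma forces $A$ to be norm discrete, and the argument of
\cite{LMP} rests on this. Over $\C$ we shall use instead the curvature
of the circle, in the form
\begin{equation}\label{eq:circle}
|1+\zeta|=1\quad\Longrightarrow\quad\re\zeta=-\tfrac12|\zeta|^2 .
\end{equation}

We say that $X$ has \emph{upper $p$-estimates} if every weakly null
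sequence in $X$ has a subsequence $(x_n)$ such that, for some $M$,
$$
\Bigl\|\sum_{n\in F}c_nx_n\Bigr\|\leq
M\Bigl(\sum_{n\in F}|c_n|^p\Bigr)^{1/p}
$$
for all scalars $c_n$ and all finite sets $F$ with $|F|\leq\min F$.
Further subsequences satisfy the same inequality.

\begin{theorem}\label{thm:complex}
Let $1<p<\infty$ and $1<r\leq2$, put $p_0=\min\{p,2\}$, and assume that
\begin{equation}\label{eq:exponents}
\frac1p+\frac2{p_0}+\frac2r<3 .
\end{equation}
Let $X$ be an infinite-dimensional complex reflexive space. If one of
the spaces $X$, $X^*$ has upper $p$-estimates and the other has upper
$r$-estimates, then $X$ fails the alternative Daugavet property.
\end{theorem}

\begin{proof}
A reflexive space has the alternative Daugavet property exactly when
its dual does, so we may assume that it is $X$ which has upper
$p$-estimates. Suppose that $X$ has the property, and let $A$ and $A'$
be as in Lemma~\ref{lem:unimodular}.

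As $B_X$ is not norm compact, neither is $A$. So there is a sequence
$(a_n)$ in $A$ converging weakly to some $a_0\in A$ with
$\inf_n\|a_n-a_0\|>0$. Choose $b_n\in A'$ with
$|b_n(a_n-a_0)|=\|a_n-a_0\|$. Passing to a subsequence and multiplying
by a constant in $\T$, we may assume that $(b_n)$ converges weakly to
$b_0\in A'$ and that $b_0(a_0)=1$. Now replace $a_n$ by $a_n/b_0(a_n)$
and $b_n$ by $b_n/b_n(a_0)$; the denominators are in $\T$ and tend to
one. Put $u_n=a_n-a_0$ and $v_n=b_n-b_0$. These sequences are weakly
null and, along a subsequence,
$$
b_0(u_n)=0,\qquad v_n(a_0)=0,\qquad |v_n(u_n)|\geq\delta>0 .
$$
We may also assume that $(u_n)$ and $(v_n)$ satisfy the upper $p$- and
$r$-estimates with a common constant $M$.

For $N\in\N$ let $F=\{N,\dots,2N-1\}$, $x=\sum_{n\in F}u_n$ and
$y=\sum_{n\in F}v_n$. Then $\|x\|\leq MN^{1/p}$ and
$\|y\|\leq MN^{1/r}$. By duality and H\"older's inequality,
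$$
\sum_{n\in F}|b(u_n)|^2\leq M^2N^{2/p_0-1},\qquad
\sum_{n\in F}|v_n(a)|^2\leq M^2N^{2/r-1}
$$
for all $b\in B_{X^*}$ and $a\in B_X$. If $b\in A'$ and $b(a_0)=1$,
then \eqref{eq:circle} applies to $\zeta=b(u_n)$. Likewise, if
$a\in A$ and $b_0(a)=1$, it applies to $\zeta=v_n(a)$. Thus
\begin{align}
\re b(x)&\geq-\tfrac12M^2N^{2/p_0-1}
&&(b\in A',\ b(a_0)=1),\label{eq:rex}\\
0\geq\re y(a)&\geq-\tfrac12M^2N^{2/r-1}
&&(a\in A,\ b_0(a)=1).\label{eq:rey}
\end{align}
Since $v_m(u_n)=v_m(a_n)$, we also get
\begin{equation}\label{eq:lower}
-\re y(x)=\frac12\sum_{m,n\in F}|v_m(u_n)|^2\geq\frac{\delta^2N}2 .
\end{equation}

We now estimate the same quantity from above. Fix $L\geq1$ and set
$$
t=LN^{2/p_0-2},\qquad s=tMN^{1/r},\qquad\rho=\sqrt{1+s^2}.
$$
Note that $tN\geq1$ and $t\|y\|\leq s$. If $a\in A$ and $b_0(a)=1$,
then $|1+ty(a)|^2\leq1+s^2$ by \eqref{eq:rey}. Every element of $A$ is
a unimodular multiple of such an $a$, so $\|b_0+ty\|\leq\rho$. Hence
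$(b_0+ty)/\rho$ is the barycenter of a Radon probability $\nu$ on the
weakly compact set $A'$. For the same points $a$, \eqref{eq:rey} gives
$$
\int|b(a)-1|^2\,d\nu(b)=2-\frac2\rho\bigl(1+t\re y(a)\bigr)
\leq s^2+tM^2N^{2/r-1}=s^2+\frac{s^2}{tN}\leq2s^2 .
$$
The left-hand side of the next inequality is a continuous seminorm in
$z$, and $\cconv(A)=B_X$. We deduce that
\begin{equation}\label{eq:L2}
\Bigl(\int|b(z)-b_0(z)|^2\,d\nu(b)\Bigr)^{1/2}\leq\sqrt2\,s\|z\|
\qquad(z\in X).
\end{equation}
For $b\in A'$ let $\widehat b=\overline{b(a_0)}\,b$. Then
$\widehat b\in A'$, $\widehat b(a_0)=1$ and
$$
b(x)=\widehat b(x)+\bigl(1-\overline{b(a_0)}\bigr)\,b(x).
$$
We integrate the real part of this identity, recalling that
$b_0(x)=0$. The first term is estimated by \eqref{eq:rex}. The second
is estimated by the Cauchy--Schwarz inequality and \eqref{eq:L2} for
$z=a_0$ and $z=x$. The outcome is
$$
-\frac t\rho\,\re y(x)\leq\tfrac12M^2N^{2/p_0-1}+2s^2MN^{1/p}.
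$$
Together with \eqref{eq:lower}, this yields
\begin{equation}\label{eq:final}
\delta^2\leq\rho\Bigl(\frac{M^2}L+4LM^3N^{1/p+2/p_0+2/r-3}\Bigr).
\end{equation}
Observe that $2/p_0+1/r<2$. This is clear if $p\geq2$, and otherwise it
follows from \eqref{eq:exponents} because $1/p+1/r>1$. So $s\to0$ and
$\rho\to1$ as $N\to\infty$. By \eqref{eq:exponents}, the limit of
\eqref{eq:final} is $\delta^2\leq M^2/L$. Since $L$ is arbitrary, this
is a contradiction.
\end{proof}

\begin{corollary}\label{cor:lp}
Let $X$ be an infinite-dimensional complex Banach space isomorphic to a
subspace of a quotient of $\ell_p$ with $1<p<\infty$, or of $L_p$ with
$4/3<p<4$. Then $X$ fails the alternative Daugavet property. In
particular, no equivalent norm on an infinite-dimensional complex
Hilbert space has numerical index~$1$.
\end{corollary}

\begin{proof}
Upper estimates are invariant under isomorphisms and pass to subspaces.
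They also pass to quotients of reflexive spaces: lift a weakly null
sequence to a bounded one, extract a weakly convergent subsequence and
subtract its limit. The space $\ell_q$ has upper $q$-estimates. A space
of type $q$ has them too, because spreading models of normalized weakly
null sequences are unconditional and finitely representable in the
space \cite{BL}. So $L_q$ has upper $\min\{q,2\}$-estimates.

Passing to the dual if necessary, we may assume that $p\geq2$. Let $p'$
be the conjugate exponent. In the case of $\ell_p$ we apply
Theorem~\ref{thm:complex} to the pair $(p,p')$, for which the left-hand
side of \eqref{eq:exponents} is $3-1/p$. In the case of $L_p$ we use
the pair $(2,p')$, for which it is $7/2-2/p<3$.
\end{proof}

Oikhberg \cite{Oik} proved that real finite-dimensional spaces with
numerical index~$1$ are far from Euclidean, with a quantitative bound.
We get a qualitative complex counterpart.

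\begin{corollary}
If $X_n$ is an $n$-dimensional complex space with numerical index~$1$
for each $n\in\N$, then the Banach--Mazur distance from $X_n$ to
$\ell_2^n$ tends to infinity.
\end{corollary}

\begin{proof}
Otherwise some ultraproduct $X$ of the $X_n$ is isomorphic to an
infinite-dimensional Hilbert space. Being reflexive, $X$ has the
ultraproduct of the $X_n^*$ as its dual. So every rank-one operator on
$X$ is an ultraproduct of operators on the $X_n$, and it inherits
\eqref{aDE} from them. This contradicts Corollary~\ref{cor:lp}.
\end{proof}

\section{Open questions}\label{sec:questions}

\begin{question}
Does the dual of every infinite-dimensional complex space with the
alternative Daugavet property contain $\ell_1$? Can such a space be
reflexive?
\end{question}

Theorem~\ref{thm:main} shows that, over $\C$ too, one cannot hope to
answer this by finding $c_0$ or $\ell_1$ in the space itself. The proof
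of Theorem~\ref{thm:complex} needs \eqref{eq:exponents}, and we cannot
decide the case of the isomorphs of $L_4$.

\begin{question}
Let $X$ be a separable infinite-dimensional real space with the
alternative Daugavet property and without copies of $\ell_1$. Does $X$
carry a splitting operator?
\end{question}

By Theorem~\ref{thm:renorming}, a positive answer would characterize
the separable real spaces without $\ell_1$ which can be renormed to
have numerical index~$1$. For these spaces it would solve
\cite[Problem~16]{KMP}.

\end{document}
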